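\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\vbar}{\bar{\mathbf{v}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}

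\title{Local existence of smooth solutions to multiphase models:\\ a div-curl proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a two phases model from mixture theory, in which a hydrostatic
pressure coexists with a compressible one. By means of a paradifferential
symmetrizer, Bianchini and Natalini proved that it has a unique local solution
in $H^s(\R^2)$, $s>2$, which is the limit of a mollified approximation. We give
an elementary proof of their theorem. A div-curl operator with constant
coefficients removes the pressure and turns the system into one with an explicit
Friedrichs symmetrizer, so that the energy estimate is an integration by parts.
The proof works in every dimension $d\ge2$ and needs only one of their three
hyperbolicity conditions. In the last part, we show that this condition cannot
be dropped.
\end{abstract}

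\section{Introduction}

We consider a mixture of a solid and a liquid phase in $\R^d$, with volume
fractions $B$ and $L=1-B$ and velocities $v_S$ and $v_L$, governed by
\begin{equation}\label{model}
\begin{cases}
\partial_t B+\nabla\cdot(Bv_S)=\Gamma_B,\\[2pt]
\partial_t v_S+v_S\cdot\nabla v_S+\dfrac{\gamma\nabla B}{B}+\nabla P
   =\dfrac{(M+\Gamma_B)(v_L-v_S)}{B},\\[6pt]
\partial_t v_L+v_L\cdot\nabla v_L+\nabla P=\dfrac{M(v_S-v_L)}{L},\\[6pt]
\nabla\cdot(Bv_S+Lv_L)=0.
\end{cases}
\end{equation}
Here $P$ is the hydrostatic pressure, $\Gamma_B=B(k_BL-k_D)$, and $\gamma>0$,
$M$, $k_B>k_D>0$ are constants. Systems of this kind come from mixture theory
\cite{RT}, and \eqref{model} is the two phases version of the biofilms model of
\cite{CDNR}.

In one space dimension the constraint can be solved for the pressure, and global
solutions near the equilibrium were obtained in \cite{BN1d}. In higher dimension
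this is no longer possible. The first three equations have a Friedrichs
symmetrizer, but $\nabla P$ is one derivative less regular than the unknowns and
does not drop out of the corresponding energy. Bianchini and Natalini
\cite{BN,BNcpde} overcame this difficulty for $d=2$. They apply the Leray
projector, diagonalize the $5\times5$ symbol of the projected system, and build
a paradifferential symmetrizer from its eigenvectors, following
\cite{Metivier,Grenier}. We know of no other proof of their theorem. Their basis
of eigenvectors degenerates for $d=3$, and this case is left open in
\cite[Section~5]{BN}.

The idea of the present proof is to differentiate before symmetrizing. Let
$z=v_S-v_L$ and $c=Lv_S+Bv_L$. The pressure appears neither in the equation for
$z$ nor in those for the two vorticities. Up to terms containing at most one
derivative of each unknown, $\curl v_S$ and $\curl v_L$ are transported, while
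$B$ and $\nabla\cdot z$ form an acoustic pair, which gives the wave equation
\[
(\partial_t+c\cdot\nabla)^2B-L\big(\gamma\Delta B-B(z\cdot\nabla)^2B\big)=\cdots .
\]
If $B|z|^2<\gamma$, the usual energies of these equations control all the first
derivatives of the solution. This is the content of Lemma~\ref{key}, the only
step that depends on the model. The rest is the textbook argument for symmetric
hyperbolic systems \cite[Chapter~16]{Taylor}, \cite[Chapter~3]{MB}, which we
write out. It uses no symbolic calculus and no eigenvectors.

The splitting into a wave equation and a vorticity equation is classical for the
compressible Euler equations, see \cite{BdV,LS}. For a model with a single
velocity, the vorticity method is mentioned in \cite{BNtoy} as a possibility, but
is not pursued. The closest other works are those of Guyenne, Lannes and Saut
\cite{GLS} and of Bresch and Renardy \cite{BR} on curl free flows of two shallow
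layers under a rigid lid. That model has the same constraint, and is also well
posed under a bound on the relative velocity. Our contribution is the
observation that the splitting holds for \eqref{model}, with arbitrary
vorticities, in a form that commutes with the approximation of \cite{BN}.

\subsection{Plan of the paper}
Section~\ref{setting} fixes the notation and derives the div-curl formulation.
Section~\ref{main} states and proves the main theorem. The last two sections are
not needed for the proof: Section~\ref{biofilms} extends the theorem to the full
biofilms model, and Section~\ref{sharp} shows that it fails when
$B|z|^2>\gamma$.

\section{General setting}\label{setting}

\subsection{Basic formulation}
Throughout, $d\ge2$ and $s>d/2+1$ is a real number. As in \cite{BN}, we use the
unknown $\bv=(B,w,z)$, where
\[
w=Bv_S+Lv_L,\quad z=v_S-v_L,\qquad\text{that is,}\qquad
v_S=w+Lz,\quad v_L=w-Bz .
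\]
It takes values in the convex set $\cU=\{0<B<1\}\subset\R^{1+2d}$. By the chain
rule, \eqref{model} becomes
\begin{equation}\label{system}
\partial_t\bv+\cA(\bv)\bv+(0,\nabla P,0)=G(\bv),\qquad
\nabla\cdot w=0,\qquad \bv(0)=\bv_0,
\end{equation}
where
\[
\cA(\bv)=\sum_{j=1}^dA_j(\bv)\partial_j,\qquad
G(\bv)=\Big(\Gamma_B,\,0,\,-\frac{M+L\Gamma_B}{BL}\,z\Big).
\]
The matrices $A_j$, called $\tilde A_j$ in \cite{BN}, are smooth on $\cU$. It is
convenient to describe them as follows. Fix a \emph{constant} state $\bv$. A
variation $\bu=(b,p,q)$ of $(B,w,z)$ produces the variations
\begin{equation}\label{variations}
u_S=p+Lq-bz,\qquad u_L=p-Bq-bz
\end{equation}
of $v_S$ and $v_L$. Let $\cA(\bv)\bu=(b',p',q')$, and form $u_S',u_L'$ from this
vector by the same rule. Then the first order terms of \eqref{model} read
\begin{equation}\label{frozen}
b'=v_S\cdot\nabla b+B\,\nabla\cdot u_S,\qquad
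u_S'=v_S\cdot\nabla u_S+\frac\gamma B\nabla b,\qquad
u_L'=v_L\cdot\nabla u_L .
\end{equation}

The source $G$ vanishes at the equilibrium $\vbar=(\bar B,0,0)$, with
$\bar B=1-k_D/k_B$. This state belongs to the hyperbolicity region
\[
\Omega=\{\bv:\ 0<B<1,\ \ B|z|^2<\gamma\}.
\]
Let $\Lambda=(1-\Delta)^{1/2}$ and $\|g\|_r=\|\Lambda^rg\|_{L^2}$. We write
$(\cdot,\cdot)_0$ for the $L^2$ product and $|\cdot|_\infty$ for the $L^\infty$
norm. We set
\[
V^r=\{(b,p,q)\in H^r(\R^d):\ \nabla\cdot p=0\},\qquad
\bP(b,p,q)=(b,\mathbb{P}p,q),
\]
where $\mathbb{P}$ is the Leray projector. Thus $\bP$ is the orthogonal
projection of $H^r$ onto $V^r$.

\begin{definition}\label{classical}
A classical solution on $[0,T]$ is a solution $(\bv,P)$ to \eqref{system} with
$0<B<1$ and
\[
\bv-\vbar\in C([0,T],V^s)\cap C^1([0,T],V^{s-1}),\qquad
\nabla P\in C([0,T],H^{s-1}).
\]
\end{definition}

We use the following standard facts \cite[Appendix~C]{BS}. For $r>d/2$, the
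space $H^r$ is an algebra and $\|\hat g\|_{L^1}\le C\|g\|_r$. If $\Phi$ is smooth
on $\cU$, the map $\bv\mapsto\Phi(\bv)-\Phi(\vbar)$ is bounded and Lipschitz into
$H^r$ on every bounded set of functions in $\vbar+H^r$ whose values lie in a
fixed compact subset of $\cU$. Hence, for $r>d/2+1$, the map
\[
F(\bv):=G(\bv)-\cA(\bv)\bv
\]
is bounded and Lipschitz from such sets into $H^{r-1}$.

Finally, $J_\eps$ is the convolution with $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$,
where $\rho\in C_c^\infty$ is radial and nonnegative, with integral one. It is a
self-adjoint contraction on each $H^r$, it commutes with $\bP$, and
$\|J_\eps g-g\|_r\le C\eps\|g\|_{r+1}$,
$|J_\eps g-g|_\infty\le C\eps|\nabla g|_\infty$.

\subsection{A div-curl formulation}
Let $\curl p=(\partial_ip_j-\partial_jp_i)_{i<j}$ and
$g\wedge z=(g_iz_j-g_jz_i)_{i<j}$, which are scalars for $d=2$. We introduce the
operator with constant coefficients
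\[
\cD(b,p,q)=(\nabla b,\ \nabla\cdot q,\ \curl p,\ \curl q).
\]
Since gradients are curl free and
$|\xi|^2|\hat q|^2=|\xi\cdot\hat q|^2+|\xi\wedge\hat q|^2$, we have
\begin{equation}\label{divcurl}
\cD\bP=\cD,\qquad\qquad \|\cD\bu\|_0=\|\nabla\bu\|_0\quad\text{for }\bu\in V^1 .
\end{equation}

\begin{lemma}\label{key}
There are matrices $S,Q_1,\dots,Q_d$, smooth on $\cU$, such that $S$ and all the
$SQ_j$ are symmetric, $S$ is positive definite on $\Omega$, and the following
holds. If $\bv$ is a $C^1$ function with values in a compact set $K\subset\cU$,
and $\bu=(b,p,q)$ is smooth with $\nabla\cdot p=0$, then
\begin{equation}\label{intertwine}
\cD\big(\cA(\bv)\bu\big)=\sum_jQ_j(\bv)\,\partial_j\cD\bu+\cR,\qquad
|\cR|\le C_K|\nabla\bv|\,|\nabla\bu| .
\end{equation}
\end{lemma}

\begin{proof}
The terms in which $\cD$ falls on the coefficients $A_j(\bv)$ form $\cR$. The
other terms can be computed, at each point, with $\bv$ frozen. So we may assume
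that $\bv$ is constant. Set
\[
c=Lv_S+Bv_L=v_S-Bz,\qquad \cH=\frac\gamma B\,I-z\otimes z .
\]
Inserting \eqref{variations} in \eqref{frozen}, and using $\nabla\cdot p=0$ and
$q'=u_S'-u_L'$, we get
\[
b'=c\cdot\nabla b+BL\,\nabla\cdot q,\qquad
q'=c\cdot\nabla q+z\cdot\nabla p+\cH\nabla b .
\]
We take the gradient of $b'$, the divergence of $q'$, and the curl of the last
two equations in \eqref{frozen}. In terms of
$(g,\theta,\omega_S,\omega_L)=(\nabla b,\nabla\cdot q,\curl u_S,\curl u_L)$ and
of the corresponding primed quantities, this gives
\begin{equation}\label{wave}
\begin{aligned}
g'&=c\cdot\nabla g+BL\,\nabla\theta, &\qquad \omega_S'&=v_S\cdot\nabla\omega_S,\\
\theta'&=c\cdot\nabla\theta+\nabla\cdot(\cH g), &\qquad \omega_L'&=v_L\cdot\nabla\omega_L .
\end{aligned}
\end{equation}
Write the right-hand side as $\sum_jQ_j^0\partial_j(g,\theta,\omega_S,\omega_L)$,
and let $S^0=\operatorname{diag}(\cH,BL,I,I)$. Each $S^0Q_j^0$ is symmetric,
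because its only off-diagonal blocks are $BL\,\cH e_j$ and its transpose.
Moreover, $S^0$ is positive definite exactly when $B|z|^2<\gamma$.

By \eqref{variations}, $(g,\theta,\omega_S,\omega_L)=N\cD\bu$, where
\[
N(g,\theta,\omega,\zeta)=(g,\ \theta,\ \omega+L\zeta-g\wedge z,\ \omega-B\zeta-g\wedge z).
\]
The matrix $N$ is invertible, since $\zeta$ is the difference of the last two
entries. We take $Q_j=N^{-1}Q_j^0N$ and $S=N^TS^0N$.
\end{proof}

\section{Main result}\label{main}

The approximating system of \cite{BN} is
\begin{equation}\label{approx}
\partial_t\bv^\eps+J_\eps\cA(J_\eps\bv^\eps)J_\eps\bv^\eps+(0,\nabla P^\eps,0)
=J_\eps G(J_\eps\bv^\eps),\qquad\nabla\cdot w^\eps=0,\qquad\bv^\eps(0)=\bv_0 .
\end{equation}

\begin{theorem}\label{thm}
Let $d\ge2$ and $s>d/2+1$, and let $\bv_0\in\vbar+V^s$ satisfy
\begin{equation}\label{hyp}
0<B_0(x)<1,\qquad B_0(x)|z_0(x)|^2<\gamma\qquad\text{for all }x\in\R^d .
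\end{equation}
Then there is $T>0$ such that \eqref{system} has a classical solution $(\bv,P)$
on $[0,T]$, and $(\bv,\nabla P)$ is unique. For all small $\eps$, system
\eqref{approx} has a unique solution with $\bv^\eps-\vbar\in C^1([0,T],V^s)$. For
every $r<s$, as $\eps\to0$,
\[
\bv^\eps-\bv\to0\ \text{ in }C([0,T],H^r),\qquad
\nabla P^\eps\to\nabla P\ \text{ in }C([0,T],H^{r-1}).
\]
\end{theorem}

\begin{remark}
For $d=2$ this is \cite[Theorem~3.1]{BN}. Two points of that statement need a
comment.

First, it does not repeat the assumptions on which its proof rests. These are
$0<B<1$ and the conditions $\Delta_1\ne0$, $\Delta_2>0$, $\Delta_3\ne0$ of
\cite[Proposition~2.1]{BN}, where $\Delta_2=\gamma|\xi|^2-B(z\cdot\xi)^2$.
Assumption \eqref{hyp} keeps only $0<B<1$ and $\Delta_2>0$. Without the latter
the statement is false, by Proposition~\ref{nonexistence} below.

Second, the class $C^1([0,T],V^s)$ printed there is a misprint for
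$C^1([0,T],V^{s-1})$, as in \cite[Definition~2.1]{BN}. Indeed, for
$\bv_0=(\bar B,0,z_0)$ we have
$\partial_tB(0)=-\bar B(1-\bar B)\nabla\cdot z_0$, which need not lie in $H^s$.
\end{remark}

\subsection{The linear estimate}
We need two classical commutator estimates, that of Friedrichs \cite{Friedrichs}
and an elementary case of that of Kato and Ponce \cite{KP}. We recall their
proofs.

\begin{lemma}\label{comm}
\emph{(a)} If $a\in W^{1,\infty}$ and $g\in L^2$, then
$\|[J_\eps,a]g\|_1\le C\|a\|_{W^{1,\infty}}\|g\|_0$, and the left-hand side tends
to $0$ with $\eps$.

\emph{(b)} If $a\in\R+H^s$ and $\sigma\in\{0,s\}$, then
$\|[\Lambda^{\sigma-1},a]g\|_1\le C\|\nabla a\|_{s-1}\|g\|_{\sigma-1}$.
\end{lemma}

\begin{proof}
(a) The bound follows from Young's inequality, since
\[
\nabla[J_\eps,a]g(x)=\int\nabla\rho_\eps(x-y)\big(a(y)-a(x)\big)g(y)\,dy-\nabla a(x)J_\eps g(x)
\]
and $\int|y||\nabla\rho_\eps|\,dy$ does not depend on $\eps$. The convergence is
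clear for $g\in H^1$, and extends to $L^2$ by density.

(b) We may assume $a\in H^s$. Let $\la\xi\ra=(1+|\xi|^2)^{1/2}$. Up to a
constant, the Fourier transform of $\Lambda[\Lambda^{\sigma-1},a]g$ is
$\int m(\xi,\eta)\hat a(\xi-\eta)\hat g(\eta)\,d\eta$, with
$m=\la\xi\ra(\la\xi\ra^{\sigma-1}-\la\eta\ra^{\sigma-1})$. For $\sigma=0$ we have
$|m|\le|\xi-\eta|\la\eta\ra^{-1}$. For $\sigma=s>2$, the mean value theorem gives
$|m|\le C|\xi-\eta|(\la\xi-\eta\ra^{s-1}+\la\eta\ra^{s-1})$. We conclude by
Young's inequality and $\|\hat h\|_{L^1}\le C\|h\|_{s-1}$.
\end{proof}

The next estimate will give the uniform bound, the convergence, the continuity in
time and the uniqueness.

\begin{proposition}\label{linear}
Let $\bv$ take values in a compact set $K\subset\Omega$, with
$\|\bv-\vbar\|_s+|\partial_t\bv|_\infty\le R$ on $[0,T]$. Let $J=I$ or
$J=J_\eps$, and let $\sigma\in\{0,1,s\}$. If
$\bu,\bff\in L^\infty(0,T;V^\sigma)$ and
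\begin{equation}\label{lineq}
\partial_t\bu+\bP J\cA(\bv)J\bu=\bff,
\end{equation}
then $\bu\in C([0,T],V^\sigma)$ and
\begin{equation}\label{linest}
\|\bu(t)\|_\sigma\le C_0\|\bu(0)\|_\sigma+C\int_0^t\big(\|\bu\|_\sigma+\|\bff\|_\sigma\big)\,d\tau .
\end{equation}
Here $C_0\ge1$ depends only on $K$, and $C$ only on $K$ and $R$.
\end{proposition}

\begin{proof}
The functions $A_j(\bv)$, $Q_j(\bv)$, $S(\bv)$ are bounded and Lipschitz in
$(t,x)$. By \eqref{lineq}, $\bu$ is Lipschitz in time with values in
$H^{\sigma-1}$, so $\bu(t)$ is defined and belongs to $V^\sigma$ for every $t$.

\smallskip\noindent\emph{Step 1: $\sigma=1$ and $\bu$ is Lipschitz in time with
values in every $V^k$.} Let $U=\cD\bu$ and
\[
\cE=\|\bu\|_0^2+(S(\bv)U,U)_0 .
\]
By \eqref{divcurl}, $\cE$ is equivalent to $\|\bu\|_1^2$, with constants
depending only on $K$. We apply $\cD$ to \eqref{lineq}. The projector disappears,
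and Lemma~\ref{key} gives
\[
\partial_tU+Jh=\cD\bff-J\cR,\qquad h=\sum_jQ_j\partial_jJU,\qquad
\|\cR\|_0\le C\|\bu\|_1 .
\]
Therefore
\[
\tfrac12\cE'=(\partial_t\bu,\bu)_0+\tfrac12((\partial_tS)U,U)_0
+(S(\cD\bff-J\cR),U)_0-(SJh,U)_0 .
\]
As $\|\partial_t\bu\|_0\le C\|\bu\|_1+\|\bff\|_0$, the first three terms are at
most $C(\|\bu\|_1+\|\bff\|_1)\|\bu\|_1$. In the last one, the symmetry of $SQ_j$
allows us to integrate by parts:
\[
(SJh,U)_0=(h,SJU)_0+(h,[J,S]U)_0
=-\frac12\sum_j\big(\partial_j(SQ_j)\,JU,JU\big)_0+(h,[J,S]U)_0 .
\]
This is $O(\|U\|_0^2)$, by $\|h\|_{-1}\le C\|U\|_0$ and Lemma~\ref{comm}(a).
Hence $\cE'\le C(\|\bu\|_1+\|\bff\|_1)\cE^{1/2}$, which gives \eqref{linest}.

\smallskip\noindent\emph{Step 2: $\sigma=1$.} The function $J_\delta\bu$ is as in
Step~1, and solves \eqref{lineq} with right-hand side
\[
\bff_\delta=J_\delta\bff-\bP J\sum_j[J_\delta,A_j(\bv)]\partial_jJ\bu .
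\]
By Lemma~\ref{comm}(a) and dominated convergence, $\bff_\delta\to\bff$ and
$J_\delta\bu\to\bu$ in $L^1(0,T;H^1)$ as $\delta\to0$. Step~1, applied to
$J_\delta\bu-J_{\delta'}\bu$, shows that $J_\delta\bu$ is Cauchy in
$C([0,T],V^1)$. So $\bu$ is continuous, and \eqref{linest} passes to the limit.

\smallskip\noindent\emph{Step 3: $\sigma\in\{0,s\}$.} We apply Step~2 to
$\Lambda^{\sigma-1}\bu$, which solves \eqref{lineq} with right-hand side
\[
\Lambda^{\sigma-1}\bff-\bP J\sum_j[\Lambda^{\sigma-1},A_j(\bv)]\partial_jJ\bu .
\]
By Lemma~\ref{comm}(b), its $H^1$ norm is at most
$\|\bff\|_\sigma+C\|\bu\|_\sigma$.
\end{proof}

\subsection{Existence and convergence}
System \eqref{approx} is equivalent to
\begin{equation}\label{ode}
\partial_t\bv^\eps=\bP J_\eps F(J_\eps\bv^\eps),\qquad
(0,\nabla P^\eps,0)=(I-\bP)J_\eps F(J_\eps\bv^\eps),\qquad \bv^\eps(0)=\bv_0 .
\end{equation}

\noindent\emph{Uniform bound.} Since $\bv_0$ is continuous and tends to $\vbar$
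at infinity, \eqref{hyp} provides $\alpha\in(0,1)$ such that the closed
$2\alpha$-neighborhood $K$ of $\bv_0(\R^d)$ is a compact subset of $\Omega$. With
the constant $C_0$ associated to $K$, let
\[
\cO=\{\bv\in\vbar+V^s:\ \|\bv-\vbar\|_s<C_0\|\bv_0-\vbar\|_s+1,\ \ |\bv-\bv_0|_\infty<\alpha\}.
\]
If $\eps$ is small, then $\bv$ and $J_\eps\bv$ take values in $K$ for all
$\bv\in\cO$. The map $\bv\mapsto\bP J_\eps F(J_\eps\bv)$ is then bounded and
Lipschitz from $\cO$ to $V^s$. By the Picard theorem, \eqref{ode} has a unique
$C^1$ solution, which exists until it reaches $\partial\cO$. Up to that time,
with constants independent of $\eps$, we have
$|\partial_t\bv^\eps|_\infty\le C\|F(J_\eps\bv^\eps)\|_{s-1}\le C$ and
$\|G(J_\eps\bv^\eps)\|_s\le C$. Proposition~\ref{linear}, with $\sigma=s$,
$J=J_\eps$ and coefficient $J_\eps\bv^\eps$, gives the first of the inequalities
\[
\|\bv^\eps(t)-\vbar\|_s\le C_0\|\bv_0-\vbar\|_s+Ct,\qquad
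|\bv^\eps(t)-\bv_0|_\infty\le Ct ,
\]
and the bound on $\partial_t\bv^\eps$ gives the second. So $\bv^\eps$ exists and
stays in $\cO$ on $[0,T]$, where $T=\alpha/(2C)$.

\medskip\noindent\emph{Convergence.} For Lipschitz functions $\bv_1,\bv_2$ with
values in a compact subset of $\cU$, we have
\begin{equation}\label{difference}
F(\bv_1)-F(\bv_2)=-\cA(\bv_1)(\bv_1-\bv_2)+\bg,\qquad
|\bg|\le C(1+|\nabla\bv_2|)\,|\bv_1-\bv_2| ,
\end{equation}
where $\bg=G(\bv_1)-G(\bv_2)-(\cA(\bv_1)-\cA(\bv_2))\bv_2$. In particular, since
$s>2$,
\[
\|J_\eps F(J_\eps\bv^\eps)-F(\bv^\eps)\|_0
\le C\eps\|F(J_\eps\bv^\eps)\|_1+C\|J_\eps\bv^\eps-\bv^\eps\|_1\le C\eps .
\]
By this and \eqref{difference}, $\bu=\bv^\eps-\bv^{\eps'}$ solves \eqref{lineq}
with $J=I$, coefficient $\bv^\eps$, and
$\|\bff\|_0\le C(\|\bu\|_0+\eps+\eps')$. Proposition~\ref{linear} with $\sigma=0$
and Gronwall's lemma yield
\[
\sup_{[0,T]}\|\bv^\eps-\bv^{\eps'}\|_0\le C(\eps+\eps').
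\]
By interpolation with the uniform bound, $\bv^\eps-\vbar$ converges in
$C([0,T],V^r)$ for every $r<s$. The limit $\bv-\vbar$ lies in
$L^\infty(0,T;V^s)$, and $\bv$ takes values in $K$. For $d/2+1<r<s$, it follows
that $J_\eps F(J_\eps\bv^\eps)\to F(\bv)$ in $C([0,T],H^{r-1})$. Thus
$\nabla P^\eps$ converges in this space to a gradient $\nabla P$, and
\begin{equation}\label{limit}
\partial_t\bv=\bP F(\bv),\qquad(0,\nabla P,0)=(I-\bP)F(\bv),\qquad\bv(0)=\bv_0 ,
\end{equation}
which is \eqref{system}.

\medskip\noindent\emph{Continuity in time.} By \eqref{limit}, $\partial_t\bv$ is
bounded. Proposition~\ref{linear}, with $\sigma=s$, $J=I$, $\bu=\bv-\vbar$ and
$\bff=\bP G(\bv)$, gives $\bv-\vbar\in C([0,T],V^s)$. Then
$F(\bv)\in C([0,T],H^{s-1})$, and \eqref{limit} shows that $(\bv,P)$ is a
classical solution.

\subsection{Uniqueness}
We prove uniqueness in a larger class. Let $(\bv_2,P_2)$ solve \eqref{system} on
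$[0,T]$ in the sense of distributions. Assume that $\bv_2$ is Lipschitz in
$(t,x)$, takes values in a compact subset of $\cU$, and satisfies
$\bv_2-\vbar\in L^\infty(0,T;V^0)$. Every classical solution has these
properties.

By the equation, the time averages of $\nabla P_2$ are curl free elements of
$H^{-1}$, so they are annihilated by $\mathbb{P}$. Hence $(\bv_2,P_2)$ satisfies
\eqref{limit}. By \eqref{difference}, $\bu=\bv-\bv_2$ solves \eqref{lineq} with
$J=I$, coefficient $\bv$, $\bu(0)=0$ and $\|\bff\|_0\le C\|\bu\|_0$.
Proposition~\ref{linear} with $\sigma=0$ and Gronwall's lemma give $\bv_2=\bv$,
and then $\nabla P_2=\nabla P$. This completes the proof of
Theorem~\ref{thm}.\qed

\section{The biofilms system with three solid phases}\label{biofilms}

In the model of \cite{CDNR}, considered in \cite[Section~4]{BN}, three solid
fractions $B,D,E$ move with the velocity $v_S$. Let $\nu=B+D+E$. The unknowns
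$(\nu,v_S,v_L)$ solve \eqref{model} with $\nu$ in place of $B$, and
\[
\partial_tD+\nabla\cdot(Dv_S)=\Gamma_D,\qquad
\partial_tE+\nabla\cdot(Ev_S)=\Gamma_E .
\]
The mass exchange rates are now smooth functions of $(\nu,D,E)$. We take as
$\vbar$ an equilibrium at rest with $0<\bar\nu<1$.

Let $b,b_D,b_E$ be the variations of $\nu,D,E$. For a constant state,
\eqref{frozen} is completed by $b_D'=v_S\cdot\nabla b_D+D\,\nabla\cdot u_S$, so
that
\[
b_D'-\frac D\nu\,b'=v_S\cdot\nabla\Big(b_D-\frac D\nu\,b\Big),
\]
and likewise for $E$. We append $\nabla b_D$ and $\nabla b_E$ to $\cD\bu$, and we
append $\nabla b_D-\frac D\nu\nabla b$ and $\nabla b_E-\frac E\nu\nabla b$ to
$N\cD\bu$. This adds two transport equations to \eqref{wave} and two identity
blocks to $S^0$. Therefore \eqref{divcurl} and Lemma~\ref{key} still hold, and
Section~\ref{main} used nothing else about the first order terms. So
Theorem~\ref{thm} is true for this model in every dimension $d\ge2$, provided
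that $0<\nu_0<1$ and $\nu_0|z_0|^2<\gamma$.

\section{The non-hyperbolic case}\label{sharp}

We finally show that the second inequality in \eqref{hyp} is sharp, apart from
the case of equality, which we do not treat. The argument is the classical test
against wave packets, in the spirit of \cite{Lax,MetivierIll}.

\begin{proposition}\label{nonexistence}
Let $\bv_0\in\vbar+V^s$, with $0<B_0<1$ and $B_0(x_0)|z_0(x_0)|^2>\gamma$ at some
point $x_0$. There is a vector field $q\in H^s$ such that, for every $\tau\in\R$
with at most one exception, the datum $\bv_0+\tau(0,0,q)$ admits no classical
solution on any interval $[0,T]$, $T>0$.
\end{proposition}

\begin{proof}
At the state $\bv_0(x_0)$, let $n=z/|z|$. Then $n\cdot\cH n<0$, and we set
\[
\kappa=(-BL\,n\cdot\cH n)^{1/2},\qquad\lambda=c\cdot n-i\kappa,\qquad
\ell=(\cH n,-i\kappa,0,0).
\]
Since $N$ does not change $(g,\theta)$, formula \eqref{wave} gives
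$\sum_jn_jQ_j^T\ell=\lambda\ell$ at this state. Fix a nonzero
$\chi\in C_c^\infty$, and define, for $k\ge1$,
\[
\psi_k=k^{d/4}\chi(\sqrt k(x-x_0))e^{ikn\cdot x},\qquad
\varphi_k=e^{-ik\lambda t}\psi_k\ell,\qquad
I_k(\bu)=\sqrt k\int\psi_k\,\ell\cdot\cD\Lambda^{s-1}\bu\,dx .
\]

Let $\bv$ be a classical solution with $\bv(0,x_0)=\bv_0(x_0)$, and let
$U=\cD\Lambda^{s-1}(\bv-\vbar)\in C([0,T],L^2)$. Identity \eqref{intertwine}
extends to $\bu\in V^1$ by density. Together with Lemma~\ref{comm}(b), it shows
that $\partial_tU+\sum_jQ_j(\bv)\partial_jU\in L^\infty(0,T;L^2)$. On the support
of $\psi_k$ we have $|Q_j(\bv)-Q_j(\bv_0(x_0))|\le C(t+k^{-1/2})$, whence
\[
\|\varphi_k\|_0+\Big\|\partial_t\varphi_k+\sum_j\partial_j\big(Q_j(\bv)^T\varphi_k\big)\Big\|_0
\le C(\sqrt k+kt)e^{-k\kappa t}.
\]
The right-hand side also bounds $|\frac d{dt}\int U\cdot\varphi_k\,dx|$, with a
larger constant. Its integral over $[0,T]$ is $O(k^{-1/2})$, and $\varphi_k(T)$ is
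exponentially small. Therefore
\begin{equation}\label{necessary}
\sup_k|I_k(\bv(0)-\vbar)|<\infty .
\end{equation}

On the other hand, the functional $q\mapsto I_k(0,0,q)$ has norm
$\kappa\sqrt k\,\|\nabla\Lambda^{-1}\psi_k\|_0$ on $H^s$. This tends to infinity,
because $\|\nabla\Lambda^{-1}\psi_k\|_0\to\|\chi\|_0$. By the uniform boundedness
principle, $I_k(0,0,q)$ is unbounded for some $q\in H^s$, which we can take real.
Since $\sqrt k\,\|\psi_k\|_{L^1}\le C$, the sequence $I_k$ is bounded on each
fixed test function. Subtracting one from $q$, we may assume that $q(x_0)=0$.
Then \eqref{necessary} holds for the datum $\bv_0+\tau(0,0,q)$ whenever this
datum admits a classical solution. By linearity of $I_k$, it cannot hold for two
values of $\tau$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BdV}
\textsc{Beir\~ao da Veiga H.} (1981)
On the barotropic motion of compressible perfect fluids,
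\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 8, 317--351.

\bibitem{BS}
\textsc{Benzoni-Gavage S. \& Serre D.} (2007)
Multidimensional Hyperbolic Partial Differential Equations,
\emph{Oxford University Press}.

\bibitem{BN1d}
\textsc{Bianchini R. \& Natalini R.} (2016)
Global existence and asymptotic stability of smooth solutions to a fluid dynamics
model of biofilms in one space dimension,
\emph{J. Math. Anal. Appl.} 434, 1909--1923.

\bibitem{BNtoy}
\textsc{Bianchini R. \& Natalini R.} (2016)
Well-posedness of a model of nonhomogeneous compressible-incompressible fluids,
arXiv:1606.02099.

\bibitem{BN}
\textsc{Bianchini R. \& Natalini R.} (2016)
Local existence of smooth solutions to multiphase models in two space dimensions,
arXiv:1610.03956.

\bibitem{BNcpde}
\textsc{Bianchini R. \& Natalini R.} (2018)
The paradifferential approach to the local well-posedness of some problems in
mixture theory in two space dimensions,
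\emph{Comm. Partial Differential Equations} 43.

\bibitem{BR}
\textsc{Bresch D. \& Renardy M.} (2011)
Well-posedness of two-layer shallow-water flow between two horizontal rigid
plates, \emph{Nonlinearity} 24, 1081--1088.

\bibitem{CDNR}
\textsc{Clarelli F., Di Russo C., Natalini R. \& Ribot M.} (2013)
A fluid dynamics model of the growth of phototrophic biofilms,
\emph{J. Math. Biol.} 66, 1387--1408.

\bibitem{Friedrichs}
\textsc{Friedrichs K. O.} (1944)
The identity of weak and strong extensions of differential operators,
\emph{Trans. Amer. Math. Soc.} 55, 132--151.

\bibitem{Grenier}
\textsc{Grenier E.} (1997)
Pseudo-differential energy estimates of singular perturbations,
\emph{Comm. Pure Appl. Math.} 50, 821--865.

\bibitem{GLS}
\textsc{Guyenne P., Lannes D. \& Saut J.-C.} (2010)
Well-posedness of the Cauchy problem for models of large amplitude internal
waves, \emph{Nonlinearity} 23, 237--275.

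\bibitem{KP}
\textsc{Kato T. \& Ponce G.} (1988)
Commutator estimates and the Euler and Navier--Stokes equations,
\emph{Comm. Pure Appl. Math.} 41, 891--907.

\bibitem{Lax}
\textsc{Lax P. D.} (1957)
Asymptotic solutions of oscillatory initial value problems,
\emph{Duke Math. J.} 24, 627--646.

\bibitem{LS}
\textsc{Luk J. \& Speck J.} (2020)
The hidden null structure of the compressible Euler equations and a prelude to
applications, \emph{J. Hyperbolic Differ. Equ.} 17, 1--60.

\bibitem{MB}
\textsc{Majda A. \& Bertozzi A.} (2002)
Vorticity and Incompressible Flow, \emph{Cambridge University Press}.

\bibitem{MetivierIll}
\textsc{M\'etivier G.} (2005)
Remarks on the well-posedness of the nonlinear Cauchy problem,
\emph{Contemp. Math.} 368, 337--356.

\bibitem{Metivier}
\textsc{M\'etivier G.} (2008)
Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear
Systems, \emph{CRM Series, Edizioni della Normale}.

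\bibitem{RT}
\textsc{Rajagopal K. R. \& Tao L.} (1995)
Mechanics of Mixtures, \emph{World Scientific}.

\bibitem{Taylor}
\textsc{Taylor M.} (1996)
Partial Differential Equations III,
\emph{Applied Mathematical Sciences 117, Springer}.

\end{thebibliography}
\end{document}
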